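\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic heat equation with irregular drift]{On the optimal rate of approximation for the stochastic heat equation with irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong approximations of the stochastic heat equation with additive space-time white noise and a bounded drift of low regularity. For measurable drift the best known orders are $1/4$ in time and $1/2$ in space. We show that an explicit scheme, which samples the solution of the linear equation on a grid, has orders arbitrarily close to $3/4$ and $3/2$. For $\alpha$-H\"older drift the orders are $(3+\alpha)/4$ and $(3+\alpha)/2$, with no loss. These exponents are optimal in the worst case, among all methods based on a prescribed finite family of linear functionals of the noise.
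\end{abstract}
\maketitle

\section{Introduction and main results}

We consider the stochastic heat equation
\begin{equation}\label{eq:main}
\D_tu=\tfrac12\D_x^2u+f(u)+\xi,\qquad u(0,\cdot)=u_0,
\end{equation}
on $[0,1]\times\T$, where $\T=\R/\mathbb{Z}$. Here $\xi$ is a space-time white noise on a filtered probability space $(\Omega,\cF,(\cF_t),\mathbb{P})$ satisfying the usual conditions, $u_0\in C^{1/2}(\T)$ is deterministic, and $f:\R\to\R$ is a bounded Borel function. Let $p_t$ and $P_t$ be the heat kernel and the semigroup of $\frac12\D_x^2$ on $\T$, and put
\[
V_t(x)=P_tu_0(x)+\int_0^t\!\!\int_\T p_{t-r}(x-y)\,\xi(dr,dy),\qquad
\cI_{s,t}g=\int_s^tP_{t-r}g_r\,dr,\qquad (\cI g)_t=\cI_{0,t}g .
\]
A solution of \eqref{eq:main} is a continuous adapted field such that $u=V+\cI f(u)$. Owing to the noise, existence and uniqueness require no continuity of $f$, see \cite{GP} and also \cite{BM,ABLM}.

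For SDEs, Dareiotis and Gerencs\'er \cite{DG} discovered that the noise helps the discretisation in the same way. The quadrature errors of a bounded function along a Brownian path cancel each other, and as a result the Euler--Maruyama scheme keeps the order $1/2-\eps$ for very irregular drifts (see also \cite{BDG21}). For \eqref{eq:main}, with $m$ steps in time and $n$ points in space, the known results are of two kinds.
\begin{enumerate}
\item[(A)] The drift is irregular, and the scheme uses the integrals of $\xi$ over the cells of a grid. Gy\"ongy \cite{Gy} proved convergence in probability for measurable $f$. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG23} obtained the rate $m^{-1/4+\eps}+n^{-1/2+\eps}$, and \cite{GHR} treats distributional $f$. By a result of Davie and Gaines \cite{DaG}, the orders $1/4$ and $1/2$ are a barrier for schemes with this input, even if $f=0$.
\item[(B)] The drift is smooth, and the scheme samples $V$, as proposed by Jentzen and Kloeden \cite{JK}. The barrier can then be passed. The temporal order $1/2-\eps$ was reached in \cite{Jen}, the temporal order $1-\eps$ by Djurdjevac, Gerencs\'er and Kremp \cite{DGK}, and recently the spatial order $3/2-\eps$ by Anzeletti, Gerencs\'er and Kremp \cite{AGK}. See \cite{DGK2} for other equations.
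\end{enumerate}
As far as we know, it has remained open whether the barrier can be passed for irregular $f$, and what the best possible rate is in that case. We answer both questions.
\begin{itemize}
\item Theorem \ref{thm:upper} shows that both orders in (A) can be tripled for every bounded measurable $f$. The number of samples of the noise needed for accuracy $\delta$ drops from about $\delta^{-6}$ to about $\delta^{-2}$. For H\"older continuous $f$ the spatial order also exceeds the one in (B).
\item Theorem \ref{thm:lower} shows that there is a new barrier, which is caused by the drift and which no other choice of linear functionals removes. Our scheme attains it.
\end{itemize}

Let us define the scheme. For $m,n\in\N$ let $k(t)=\lfloor mt\rfloor/m$, let $\rho(x)$ be the point of the grid $n^{-1}\mathbb{Z}/\mathbb{Z}$ nearest to $x$, and write $\kappa(t,x)=(k(t),\rho(x))$. The approximation $U=U^{m,n}$ is given by
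\begin{equation}\label{eq:scheme}
U=V+\cI f(U\circ\kappa).
\end{equation}
At the points $t_j=j/m$, $x_i=i/n$ this is the explicit recursion
\[
U_{t_j}(x_i)=V_{t_j}(x_i)+\sum_{j'<j}\sum_{i'=0}^{n-1}\omega_{j-j',i-i'}\,f\big(U_{t_{j'}}(x_{i'})\big),\qquad
\omega_{j,i}=\int_{t_{j-1}}^{t_j}\int_{-\frac1{2n}}^{\frac1{2n}}p_r(x_i-y)\,dy\,dr .
\]
Its only random input is the Gaussian vector of the $mn$ values of $V$ on the grid.

For $\alpha\in(0,1)$ we denote by $\cC^\alpha$ the bounded $\alpha$-H\"older functions on $\R$, by $[f]_\alpha$ the H\"older seminorm, and we set $\|f\|_{\cC^\alpha}=\sup|f|+[f]_\alpha$. The space $\cC^0$ consists of all bounded Borel functions, with $[f]_0=\|f\|_{\cC^0}=\sup|f|$. The norm of $L_p(\Omega)$ is denoted by $\|\cdot\|_p$.

\begin{theorem}\label{thm:upper}
Let $p\ge1$ and $m,n\in\N$.
\begin{enumerate}
\item[(i)] If $f\in\cC^0$ and $\eps\in(0,1)$, then
\[
\Big\|\sup_{[0,1]\times\T}|u-U^{m,n}|\Big\|_p\le C\big(m^{-3/4+\eps}+n^{-3/2+\eps}\big).
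\]
\item[(ii)] If $f\in\cC^\alpha$ with $\alpha\in(0,1)$, then
\[
\Big\|\sup_{[0,1]\times\T}|u-U^{m,n}|\Big\|_p\le C\big(m^{-(3+\alpha)/4}+n^{-(3+\alpha)/2}\big).
\]
\end{enumerate}
The constant $C$ depends only on $p$, on $\eps$ or $\alpha$, and on upper bounds for the norms of $f$ and $u_0$.
\end{theorem}

To state the optimality, take $u_0=0$ and write $u^f$ for the solution with drift $f$. The minimal error of computing one value of the solution from $N$ samples of the noise is
\[
e_N(\alpha)=\sup_{\|f\|_{\cC^\alpha}\le1}\ \inf_{\phi_1,\dots,\phi_N,\ \Phi}\ \big\|u^f_1(0)-\Phi\big(\xi(\phi_1),\dots,\xi(\phi_N)\big)\big\|_2 .
\]
The infimum runs over all $\phi_i\in L_2([0,1]\times\T)$ and all Borel maps $\Phi:\R^N\to\R$, and these may depend on $f$. Cell integrals of $\xi$, point values of $V$ and Fourier coefficients of $V$ are all admissible samples.

\begin{theorem}\label{thm:lower}
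For $\alpha\in(0,1)$ there are $c,C>0$ such that for all $N\in\N$
\[
cN^{-(3+\alpha)/6}\le e_N(\alpha)\le CN^{-(3+\alpha)/6}.
\]
For $\eps\in(0,1/6)$ there are $c,C>0$ such that $cN^{-1/2-\eps}\le e_N(0)\le CN^{-1/2+\eps}$ for all $N\in\N$.
\end{theorem}

\begin{remark}
For bounded Lipschitz $f$, Theorem \ref{thm:upper} gives the orders $1-\eps$ in time and $2-\eps$ in space. Unlike some of the works in (B), we do not treat unbounded $f$. We also leave open whether the $\eps$ can be removed for $\alpha=0$, and whether the lower bound persists for adaptively chosen $\phi_i$.
\end{remark}

\begin{remark}
The drift part $U-V$ is determined everywhere by the values of $V$ on the grid. To evaluate $U$ at a point outside the grid one needs the value of $V$ at that point as well. For example, take $m=n^2$, $N=n^3$, and sample $V_1$ at $N$ further equidistant points. This gives the whole profile $u_1$ in $L_2(\Omega\times\T)$ with error of order $N^{-1/2+\eps}$, for every $f\in\cC^0$. The order $1/2$ cannot be improved here even for $f=0$, since the $j$-th eigenvalue of the covariance of $V_1$ is of order $j^{-2}$.
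\end{remark}

\begin{remark}
The plan of the upper bound is that of \cite{DG}. One proves a quadrature bound for the driftless process by moving all derivatives onto Gaussian kernels, transfers it to the scheme by Girsanov's theorem, and concludes by a stability estimate. The main new step is Lemma \ref{lem:quadrature}, which captures the cancellations in time and in space together: the $N$ cells of a parabolic grid contribute like $N$ independent errors.

The stability argument adapts known ideas. Lemma \ref{lem:davie}(i) is a variant of Davie's estimate \cite{Dav}, first developed for \eqref{eq:main} in \cite{BM}. The use of Girsanov's theorem in this context appears in \cite{Sha}, and Young integration and martingale representations of averaged drifts appear in \cite{CG,GG}. For SDEs, lower bounds by means of trigonometric drifts were obtained in \cite{EMY}, for methods based on point values of the noise.
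\end{remark}

\section{Auxiliary results}

Constants $c,C>0$ may vary between occurrences, but never depend on $m,n,N$, or on the parameter $\delta$ used below. We write $\E_s=\E(\,\cdot\,|\cF_s)$, $|\cdot|_q$ for the norm of $L_q(\T)$, and
\[
h=m^{-1}\vee n^{-2},\qquad |z-z'|=|r-r'|^{1/2}+|y-y'|\quad\text{for }z=(r,y),\ z'=(r',y').
\]
The Burkholder--Davis--Gundy inequality is abbreviated as BDG.

\subsection{Quadrature bounds}

We first collect some standard facts (see \cite{Wal} for the stochastic calculus). The function $Q(\tau)=\int_0^\tau p_{2r}(0)\,dr$ satisfies $Q(\tau)\asymp\tau^{1/2}$ and $Q'(\tau)\asymp\tau^{-1/2}$ on $(0,1]$, and
\begin{equation}\label{eq:V}
\|V_z-V_{z'}\|_p\le C|z-z'|^{1/2}.
\end{equation}
For $j\le2$, $0<\tau/2\le\tau'\le\tau\le1$ and $|y-y'|\le\tau^{1/2}$ one has
\begin{equation}\label{eq:kernel}
|\D_y^jp_{\tau'}(y')|\le C\tau^{-j/2}p_{4\tau}(y),
\end{equation}
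by periodising the same bound on $\R$. Let $G_v$ be the convolution on $\R$ with the centred Gaussian density of variance $v$. For $\alpha\in[0,1)$ and $j\ge1$,
\begin{equation}\label{eq:G}
\sup|(G_vf)^{(j)}|\le C[f]_\alpha v^{(\alpha-j)/2}.
\end{equation}

For $0\le\sigma<r\le1$ and $j=0,1$ define
\[
M^\sigma(r,y)=P_{r-\sigma}V_\sigma(y),\qquad F_j^\sigma(r,y)=(G_{Q(r-\sigma)}f)^{(j)}\big(M^\sigma(r,y)\big).
\]
The difference $V_r(y)-M^\sigma(r,y)$ is centred Gaussian with variance $Q(r-\sigma)$ and is independent of $\cF_\sigma$. Hence $\E_\sigma f(V_r(y))=F_0^\sigma(r,y)$. Applying It\^o's formula to the martingale $\sigma\mapsto M^\sigma(r,y)$ we find, for $f\in\cC^0$ and $s\le s'\le r$,
\begin{equation}\label{eq:rep}
\E_{s'}f(V_r(y))-\E_sf(V_r(y))=\int_s^{s'}\!\!\int_\T p_{r-\sigma}(y-\zeta)F_1^\sigma(r,y)\,\xi(d\sigma,d\zeta).
\end{equation}
The case $s'=r$ follows from the case $s'<r$ by martingale convergence.

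Put $\tau=r-\sigma$. Since $\D_y^ip_\tau$ has integral zero, \eqref{eq:V} and \eqref{eq:kernel} give $\|\D_y^iM^\sigma\|_p\le C\tau^{1/4-i/2}$ for $i=1,2$. Moreover $\D_rM^\sigma=\frac12\D_y^2M^\sigma$ and $\D_vG_vf=\frac12(G_vf)''$. The chain rule and \eqref{eq:G} therefore yield, for $j=0,1$,
\begin{equation}\label{eq:F}
\tau^{1/2}\|\D_yF_j^\sigma\|_p+\tau\|\D_y^2F_j^\sigma\|_p+\tau\|\D_rF_j^\sigma\|_p\le C[f]_\alpha\tau^{(\alpha-j)/4},
\qquad |F_1^\sigma|\le C[f]_\alpha\tau^{(\alpha-1)/4}.
\end{equation}

The following is our counterpart of \cite[Lemma 2.1]{DG}.

\begin{lemma}\label{lem:quadrature}
Let $\alpha\in[0,1)$, $f\in\cC^\alpha$, $p\ge2$, and $R=f(V)-f(V\circ\kappa)$. There is a constant $C=C(\alpha,p,\|u_0\|_{C^{1/2}})$ such that for all $0\le s<t\le1$ and $x\in\T$
\[
\|\cI_{s,t}R(x)\|_p\le C[f]_\alpha\,h^{(3+\alpha)/4}(t-s)^{1/4}.
\]
\end{lemma}

\begin{proof}
We may take $[f]_\alpha=1$. By \eqref{eq:V}, $\|R_r(y)\|_p\le Ch^{\alpha/4}$. A subset of $[s,t]$ of length at most $3h$ thus contributes at most $Ch^{\alpha/4}h^{3/4}(t-s)^{1/4}$ to the integral. So we can assume $t-s>3h$ and integrate only over $r\in J=[s+2h,t-h]$. With $g_r(y)=p_{t-r}(x-y)$, what is left is $A_1+A_2+A_3$, where
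\begin{gather*}
A_1=\int_J\int_\T g_r\,\E_sR_r\,dy\,dr,\qquad
A_2=\int_J\int_\T g_r\,(\E_{r-2h}R_r-\E_sR_r)\,dy\,dr,\\
A_3=\int_J\int_\T g_r\,(R_r-\E_{r-2h}R_r)\,dy\,dr .
\end{gather*}

\emph{Step 1: the midpoint rule.} Fix $r\in J$. Let $\Phi$ be a smooth random field on $[r-h,r]\times\T$. Suppose that $\tau>0$ and $b:\T\to[0,\infty)$ are such that
\[
\tau^{1/2}\|\D_y\Phi(r',y')\|_p+\tau\|\D_y^2\Phi(r',y')\|_p+\tau\|\D_r\Phi(r',y')\|_p\le b(y)
\]
whenever $r'\in[r-h,r]$ and $|y'-y|\le h^{1/2}$. We claim that
\begin{equation}\label{eq:midpoint}
\Big\|\int_\T g_r(y)\big(\Phi-\Phi\circ\kappa\big)(r,y)\,dy\Big\|_p
\le Ch\Big(\frac1\tau+\frac1{\sqrt{\tau(t-r)}}\Big)\int_\T p_{4(t-r)}(x-y)b(y)\,dy .
\end{equation}
Indeed, by Taylor's formula $(\Phi-\Phi\circ\kappa)(r,y)$ equals $(y-\rho(y))\D_y\Phi(r,\rho(y))$, up to a remainder whose $L_p$-norm is at most $Ch\tau^{-1}b(y)$. The remainder gives the first term in \eqref{eq:midpoint}. The linear part has integral zero over each cell $\{\rho=x_i\}$, so in its integral $g_r(y)$ may be replaced by $g_r(y)-g_r(\rho(y))$. Since $t-r\ge h$, by \eqref{eq:kernel} this difference is bounded by $Ch^{1/2}(t-r)^{-1/2}p_{4(t-r)}(x-y)$. This gives the second term.

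\emph{Step 2: the term $A_1$.} We use \eqref{eq:midpoint} with $\Phi=F_0^s$ and $\tau=r-s\ge2h$. By \eqref{eq:F} we can take $b=C\tau^{\alpha/4}\le Ch^{(\alpha-1)/4}\tau^{1/4}$. Hence
\[
\|A_1\|_p\le Ch^{(3+\alpha)/4}\int_s^t\big((r-s)^{-3/4}+(r-s)^{-1/4}(t-r)^{-1/2}\big)\,dr\le Ch^{(3+\alpha)/4}(t-s)^{1/4}.
\]

\emph{Step 3: the term $A_2$.} Set $\Phi^{\sigma,\zeta}(r,y)=p_{r-\sigma}(y-\zeta)F_1^\sigma(r,y)$. By \eqref{eq:rep} and the stochastic Fubini theorem,
\[
A_2=\int_s^{t-3h}\!\!\int_\T\Psi(\sigma,\zeta)\,\xi(d\sigma,d\zeta),\qquad
\Psi(\sigma,\zeta)=\int_{\sigma+2h}^{t-h}\int_\T g_r(y)\big(\Phi^{\sigma,\zeta}-\Phi^{\sigma,\zeta}\circ\kappa\big)(r,y)\,dy\,dr .
\]
By \eqref{eq:kernel} and \eqref{eq:F}, Step 1 applies to $\Phi^{\sigma,\zeta}$ with $\tau=r-\sigma$ and $b(y)=C\tau^{(\alpha-1)/4}p_{4\tau}(y-\zeta)$. Using the semigroup property and then $\alpha<1$, we get
\begin{align*}
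\|\Psi(\sigma,\zeta)\|_p&\le Ch\,p_{4(t-\sigma)}(x-\zeta)\int_{\sigma+2h}^t(r-\sigma)^{(\alpha-1)/4}\Big(\frac1{r-\sigma}+\frac1{\sqrt{(r-\sigma)(t-r)}}\Big)dr\\
&\le Ch^{(3+\alpha)/4}p_{4(t-\sigma)}(x-\zeta).
\end{align*}
As $\int_s^t|p_{4(t-\sigma)}|_2^2\,d\sigma\le C(t-s)^{1/2}$, the BDG and Minkowski inequalities give the required bound for $A_2$.

\emph{Step 4: the term $A_3$.} Here the two parts of $R$ are estimated separately. Let $(r',\pi(y))$ stand either for $(r,y)$ or for $(k(r),\rho(y))$, and put
\[
\Theta(y)=f\big(V_{r'}(\pi(y))\big)-\E_{r-2h}f\big(V_{r'}(\pi(y))\big),\qquad Y_r=\int_\T g_r(y)\Theta(y)\,dy .
\]
Since $Q(2h)\le Ch^{1/2}$, we have $\|\Theta(y)\|_p\le Ch^{\alpha/4}$. By \eqref{eq:rep}, $\Theta(y)$ and $Y_r$ are terminal values of continuous martingales on $[r-2h,r']$ that start from zero. With $\tau=r'-\sigma$ and $\varphi_\sigma(y)=F_1^\sigma(r',\pi(y))$, their quadratic variations are
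\begin{align*}
\langle\Theta(y)\rangle&=\int_{r-2h}^{r'}\varphi_\sigma(y)^2p_{2\tau}(0)\,d\sigma,\\
\langle Y_r\rangle&=\int_{r-2h}^{r'}\int_{\T^2}(g_r\varphi_\sigma)(y_1)\,(g_r\varphi_\sigma)(y_2)\,p_{2\tau}\big(\pi(y_1)-\pi(y_2)\big)\,dy_1\,dy_2\,d\sigma .
\end{align*}
The integral of the last kernel in $y_2$ equals $1$ in the first case. In the second case it equals
\[
\frac1n\sum_{i=0}^{n-1}p_{2\tau}(i/n)=\sum_{j\in\mathbb{Z}}e^{-4\pi^2j^2n^2\tau}\le1+Cn^{-1}\tau^{-1/2}.
\]
Because $\tau\le2h$, in both cases it is at most $Ch^{1/2}p_{2\tau}(0)$. The inequality $2ab\le a^2+b^2$ then shows that
\[
\langle Y_r\rangle\le Ch^{1/2}\int_\T g_r(y)^2\langle\Theta(y)\rangle\,dy .
\]
By BDG and Doob's inequality, $\|\langle\Theta(y)\rangle\|_{p/2}\le C\|\Theta(y)\|_p^2$. Another use of BDG gives
\[
\|Y_r\|_p^2\le Ch^{(1+\alpha)/2}(t-r)^{-1/2}.
\]
Set $Y_r=0$ for $r\notin J$. The variable $Y_r$ is $\cF_r$-measurable and $\E_{r-2h}Y_r=0$, so $(Y_{r+2hj})_{j\ge0}$ is a sequence of martingale differences for every $r$. The Burkholder and Cauchy--Schwarz inequalities yield
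\[
\Big\|\int_JY_r\,dr\Big\|_p\le\int_0^{2h}\Big\|\sum_jY_{r+2hj}\Big\|_p\,dr\le C\Big(h\int_J\|Y_r\|_p^2\,dr\Big)^{1/2}\le Ch^{(3+\alpha)/4}(t-s)^{1/4}.
\]
Since $A_3$ is the difference of two such integrals, the proof is complete.
\end{proof}

The same representation gives two simpler bounds.

\begin{lemma}\label{lem:davie}
Let $0\le s<t\le1$, $x\in\T$ and $p\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha\in[0,1)$ and $f\in\cC^\alpha$ has a bounded continuous derivative, then, with $C=C(\alpha)$,
\[
\Big\|\int_s^tf'(V_r(x))\,dr\Big\|_p\le C\sqrt p\,[f]_\alpha(t-s)^{(3+\alpha)/4}.
\]
\item[(ii)] For $\delta\in(0,1]$ one has $\|\cI_{s,t}\sin(V/\delta)(x)\|_p\le C\delta^3(t-s)^{1/4}$, with $C=C(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:rep} and the stochastic Fubini theorem, each of the two integrals is the sum of its conditional expectation given $\cF_s$ and a term $\int_s^t\int_\T\Psi\,\xi(d\sigma,d\zeta)$.

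(i) By \eqref{eq:G} the conditional expectation is bounded by $C[f]_\alpha\int_s^t(r-s)^{(\alpha-1)/4}dr$. Next,
\[
\Psi(\sigma,\zeta)=\int_\sigma^tp_{r-\sigma}(x-\zeta)\,(G_{Q(r-\sigma)}f)''(M^\sigma(r,x))\,dr .
\]
Since $|p_\tau|_2\le C\tau^{-1/4}$, we have $|\Psi(\sigma,\cdot)|_2\le C[f]_\alpha\int_\sigma^t(r-\sigma)^{(\alpha-3)/4}dr$. The quadratic variation is therefore bounded by the deterministic number $C[f]_\alpha^2(t-s)^{(3+\alpha)/2}$. The stochastic integral is thus sub-Gaussian, and the claim follows.

(ii) We have $G_v\sin(\cdot/\delta)=e^{-v/(2\delta^2)}\sin(\cdot/\delta)$ and $\int_0^1e^{-Q(\tau)/(2\delta^2)}d\tau\le C\delta^4$. So the conditional expectation is bounded by $C(\delta^4\wedge(t-s))\le C\delta^3(t-s)^{1/4}$. By the semigroup property, $|\Psi(\sigma,\zeta)|\le C\delta^3p_{t-\sigma}(x-\zeta)$, and BDG finishes the proof.
\end{proof}

Let us call $Z$ a \emph{$K$-perturbation} of $V$ if $Z=V+\cI b$ for a progressively measurable field $b$ with $|b|\le K$. Both $u$ and $U$ are of this form, with $K=\sup|f|$. Convex combinations of $K$-perturbations are again $K$-perturbations.

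\begin{lemma}\label{lem:girsanov}
Let $Z$ be a $K$-perturbation of $V$. Then for all Borel functionals $\Lambda$ on $C([0,1]\times\T)$ and all $p\ge1$ one has $\|\Lambda(Z)\|_p\le e^{K^2/2}\|\Lambda(V)\|_{2p}$.
\end{lemma}

\begin{proof}
Put $\varrho=\exp(-\iint b\,d\xi-\frac12\iint b^2)$. By Girsanov's theorem $\xi+b$ is a white noise under $\varrho\,d\mathbb{P}$, so under this measure $Z$ has the law of $V$. Since $\E\varrho^{-1}\le e^{K^2}$,
\[
\E|\Lambda(Z)|^p\le\big(\E\varrho|\Lambda(Z)|^{2p}\big)^{1/2}\big(\E\varrho^{-1}\big)^{1/2}\le e^{K^2/2}\big(\E|\Lambda(V)|^{2p}\big)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Stability of the equation}

For functions $e,g$ on $[0,1]\times\T$ and an interval $I\subset[0,1]$ we define
\begin{gather*}
H_\gamma(e;I)=\sup_{s<t,\ s,t\in I}\frac{|e_t-e_s|_\infty}{(t-s)^\gamma},\qquad H_\gamma(e)=H_\gamma(e;[0,1]),\\
S_{\beta,q}(g)=\sup_{s<t}\frac{|\int_s^tg_r\,dr|_q}{(t-s)^\beta},\qquad
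S^P_{\beta,q}(g)=\sup_{s<t}\frac{|\cI_{s,t}g|_q}{(t-s)^\beta}.
\end{gather*}
Note that $H_\gamma(e)$ increases with $\gamma$, and that it dominates $\sup|e|$ when $e_0=0$. The next lemma contains the forms of the Schauder, Young and Kolmogorov estimates that we need. Its proof is routine and is given in the appendix.

\begin{lemma}\label{lem:analytic}
Let $q\ge2$, $\frac1{2q}<\beta<1$, $\beta'=\beta-\frac1{2q}$, and let $g$ be a bounded Borel function on $[0,1]\times\T$.
\begin{enumerate}
\item[(i)] One has $H_{\beta'}(\cI g)\le CS^P_{\beta,q}(g)$ and $S^P_{\beta,q}(g)\le CS_{\beta,q}(g)$.
\item[(ii)] If $\beta+\gamma>1$ and $e$ is continuous, then for all $s<t$
\[
\Big|\int_s^tg_re_r\,dr\Big|_q\le CS_{\beta,q}(g)(t-s)^\beta\big(|e_s|_\infty+(t-s)^\gamma H_\gamma(e;[s,t])\big).
\]
\item[(iii)] Let $g$ be random, $\beta_0>\beta$, and $p\ge q\vee\frac2{\beta_0-\beta}$. If $\|\cI_{s,t}g(x)\|_p\le B(t-s)^{\beta_0}$ for all $s,t,x$, then $\|S^P_{\beta,q}(g)\|_p\le CB$, with $C$ depending only on $\beta_0-\beta$. The same holds with $\int_s^tg_r(x)\,dr$ and $S_{\beta,q}$ in place of $\cI_{s,t}g(x)$ and $S^P_{\beta,q}$.
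\end{enumerate}
\end{lemma}

Taking $\beta$ close to $1/4$ and $q$ large in (i) and (iii), we obtain the following consequence. If for every $p$ one has $\|\cI_{s,t}g(x)\|_p\le C(p)B(t-s)^{1/4}$ for all $s,t,x$, then
\begin{equation}\label{eq:kolm}
\|H_\gamma(\cI g)\|_p\le CB\qquad\text{for all }\gamma\in(0,1/4),\ p\ge1.
\end{equation}

\begin{lemma}\label{lem:stability}
Let $\alpha\in[0,1)$, $\frac{1-\alpha}4<\gamma\le\frac12$ and $p\ge1$. Let $f\in\cC^\alpha$ with $[f]_\alpha\le K$, and let $Z,Z'$ be $K$-perturbations of $V$. Put $g=f(Z)-f(Z')$ and $w=Z-Z'-\cI g$. Then, with $C=C(\alpha,\gamma,p,K)$,
\[
\big\|\sup|\cI g|\big\|_p\le C[f]_\alpha\|H_\gamma(w)\|_{2p}.
\]
\end{lemma}

\begin{proof}
Fix $q=8$ and $\beta$ with $(1-\gamma)\vee\frac{11}{16}<\beta<\frac{3+\alpha}4$. Then $\beta'=\beta-\frac1{16}>\frac58>\gamma$. Write $e=Z-Z'$.

We first linearise $g$. Let $f_l=G_{1/l}f$, so that $[f_l]_\alpha\le[f]_\alpha$, and
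\[
f_l(Z)-f_l(Z')=a^le,\qquad a^l=\int_0^1f_l'\big(\theta Z+(1-\theta)Z'\big)\,d\theta .
\]
Lemmas \ref{lem:davie}(i) and \ref{lem:girsanov}, applied for each $\theta$, give
\[
\Big\|\int_s^ta^l_r(x)\,dr\Big\|_{p'}\le C\sqrt{p'}\,[f]_\alpha(t-s)^{(3+\alpha)/4}\qquad\text{for all }p'\ge2,
\]
with $C$ independent of $l$ and $p'$. By Lemma \ref{lem:analytic}(iii) and Fatou's lemma, the random variable $\Xi=\liminf_lS_{\beta,q}(a^l)$ satisfies
\begin{equation}\label{eq:Xi}
\|\Xi\|_{p'}\le C\sqrt{p'}\,[f]_\alpha\qquad\text{for all }p'\ge1.
\end{equation}
We have $f_l\to f$ Lebesgue almost everywhere, and by Lemma \ref{lem:girsanov} the laws of $Z_r(y)$ and $Z'_r(y)$ are absolutely continuous for $r>0$. Hence $a^le\to g$ in $L_q([0,1]\times\T)$ almost surely. Passing to the limit in Lemma \ref{lem:analytic}(ii), we see that almost surely, for all $s<t$,
\begin{equation}\label{eq:young}
\Big|\int_s^tg_r\,dr\Big|_q\le C\,\Xi\,(t-s)^\beta\big(|e_s|_\infty+(t-s)^\gamma H_\gamma(e;[s,t])\big).
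\end{equation}

The rest of the argument is pathwise. Divide $[0,1]$ into consecutive intervals $I_1,\dots,I_L$ of length $1/L$, and put
\[
g^j=\mathbf 1_{I_j}g,\qquad B_j=S_{\beta,q}(g^j).
\]
The numbers $B_j$ are finite, because $g$ is bounded. By Lemma \ref{lem:analytic}(i), $H_{\beta'}(\cI g^j)\le CB_j$. Moreover, $\cI g^j$ vanishes up to the left endpoint of $I_j$. On $I_j$ we have $e=w+\sum_{i\le j}\cI g^i$, and $w_0=0$. Therefore
\[
\sup_{r\in I_j}|e_r|_\infty+L^{-\gamma}H_\gamma(e;I_j)\le C\Big(H_\gamma(w)+\sum_{i<j}B_i+L^{-\beta'}B_j\Big).
\]
Inserting this in \eqref{eq:young} we obtain, with a constant $C_1$ that does not depend on $L$,
\[
B_j\le C_1\Xi\Big(H_\gamma(w)+\sum_{i<j}B_i+L^{-\beta'}B_j\Big).
\]
Choose $L=1+\lfloor(2C_1\Xi)^{1/\beta'}\rfloor$. The last term can then be absorbed, and induction gives $B_j\le2C_1\Xi(1+2C_1\Xi)^{j-1}H_\gamma(w)$. Since $1/\beta'<8/5$, it follows that
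\[
\sup|\cI g|\le C\sum_{j\le L}B_j\le C\,\Xi\,\exp(C\Xi^{7/4})\,H_\gamma(w).
\]
By \eqref{eq:Xi} the variable $\Xi$ has Gaussian tails, so the moments of the exponential are bounded in terms of $\alpha,\gamma,K$. H\"older's inequality and \eqref{eq:Xi} give the claim.
\end{proof}

\subsection{Linear functionals of the noise}

The last ingredient, needed only for the lower bound, says that $N$ linear functionals can determine $V$ accurately only on a small set.

\begin{lemma}\label{lem:information}
Let $u_0=0$, $r_0\in(0,1/4]$ and $D=[r_0,1-r_0]\times\T$. Let $\cG$ be generated by $\xi(\phi_1),\dots,\xi(\phi_N)$, where $N\ge1$, and put $\hat V_z=\E(V_z|\cG)$ and $v_z=\|V_z-\hat V_z\|_2^2$. Then for all $z,z'\in D$ and $\ell>0$
\[
\|V_z-V_{z'}\|_2^2\ge c|z-z'|,\qquad \mathrm{Leb}\{z\in D:v_z\le\ell\}\le CN\ell^3,
\]
where $c$ and $C$ depend only on $r_0$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ supported in $(-1,1)^2$, with $\chi(0)=1$. For $z=(r,y)\in D$ and $\lambda\le\sqrt{r_0}$ set
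\[
\chi_z(r',y')=\chi\Big(\frac{r'-r}{\lambda^2},\frac{y'-y}\lambda\Big),\qquad
\psi_z=(\D_{r'}-\tfrac12\D_{y'}^2)\chi_z,\qquad X_z=\xi(\psi_z).
\]
These functions are supported in the open ball of radius $2\lambda$ around $z$. With $c_0$ depending only on $\chi$, we have
\[
\|X_z\|_2^2=c_0/\lambda,\qquad \E(V_{z'}X_z)=(\cI\psi_z)(z')=\chi_z(z').
\]
For $z\neq z'$ take $\lambda=\sqrt{r_0}\wedge\frac12|z-z'|$. Then $1=\E((V_z-V_{z'})X_z)$, and the Cauchy--Schwarz inequality gives the first claim.

For the second, we may assume that $\lambda:=2c_0\ell\le\sqrt{r_0}$, since otherwise the bound is trivial. Let $z_1,\dots,z_L$ be points of $\{z\in D:v_z\le\ell\}$ at mutual distances at least $4\lambda$. The variables $X_{z_j}$ are orthogonal, and $\E(V_{z_i}X_{z_j})=\delta_{ij}$. Define $L\times L$ matrices by
\[
B_{ij}=\E(\hat V_{z_i}X_{z_j}),\qquad B'_{ij}=\E\big((V_{z_i}-\hat V_{z_i})X_{z_j}\big),
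\]
so that $B+B'$ is the identity. All $\hat V_z$ lie in the linear span of $\xi(\phi_1),\dots,\xi(\phi_N)$, so $B$ has rank at most $N$. On the kernel of $B$ the matrix $B'$ acts as the identity, whence $\sum_{i,j}|B'_{ij}|^2\ge L-N$. On the other hand, Bessel's inequality gives
\[
\sum_j|B'_{ij}|^2\le v_{z_i}c_0/\lambda\le1/2 .
\]
Thus $L\le2N$. Taking a maximal family of such points, we cover the set by at most $2N$ balls of radius $4\lambda$. Each of them has measure at most $C\lambda^3$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\alpha=0$ in case (i). Subtracting \eqref{eq:scheme} from the equation for $u$, we get
\[
u-U=\cI\big(f(u)-f(U)\big)+w,\qquad w=\cI\big(f(U)-f(U\circ\kappa)\big).
\]
Both $u$ and $U$ are $K$-perturbations of $V$, with $K=\|f\|_{\cC^\alpha}$. So Lemma \ref{lem:stability} gives
\begin{equation}\label{eq:reduction}
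\big\|\sup|u-U|\big\|_p\le C\|H_\gamma(w)\|_{2p}\qquad\text{whenever }\tfrac{1-\alpha}4<\gamma\le\tfrac12 .
\end{equation}
By Lemma \ref{lem:girsanov}, the bound of Lemma \ref{lem:quadrature} remains valid for every $p$ with $U$ in place of $V$. Hence, by \eqref{eq:kolm},
\begin{equation}\label{eq:w}
\|H_{\gamma'}(w)\|_{2p}\le Ch^{(3+\alpha)/4}\qquad\text{for all }\gamma'\in(0,1/4).
\end{equation}
If $\alpha>0$ we can take $\gamma=\gamma'\in(\frac{1-\alpha}4,\frac14)$, and (ii) follows.

For $\alpha=0$ put $\eta=\eps/6$, $\gamma=\frac14+\eta$ and $\gamma'=\frac14-\eta$. Lemma \ref{lem:analytic}(i), with $q=8$ and $\beta=13/16$, shows that $H_{3/4}(w)\le C\sup|f|$. With $\vartheta=2\eta/(\frac12+\eta)\le4\eta$ we have
\[
H_\gamma(w)\le H_{\gamma'}(w)^{1-\vartheta}H_{3/4}(w)^{\vartheta}.
\]
By \eqref{eq:w} and Jensen's inequality, the right-hand side of \eqref{eq:reduction} is therefore at most $Ch^{3(1-\vartheta)/4}\le Ch^{3/4-\eps/2}$. This proves (i).
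\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For the upper bounds take $n=\lfloor N^{1/3}\rfloor$ and $m=n^2$. Then $U_1(0)$ is a Borel function of at most $N$ point values of $V$, and Theorem \ref{thm:upper} applies. Since $e_N(0)\ge e_N(6\eps)$, it remains to prove the lower bound for $\alpha\in(0,1)$.

Let $\delta=(\eta/N)^{1/6}$, where $\eta\in(0,1)$ is a small constant to be chosen depending only on $\alpha$. Take
\[
f(a)=\tfrac14\delta^\alpha\sin(a/\delta).
\]
Then $\|f\|_{\cC^\alpha}\le1$ and $[f]_{\alpha/2}\le\delta^{\alpha/2}$. With $g(r,y)=p_{1-r}(y)$ we have
\begin{equation}\label{eq:expansion}
u_1(0)=V_1(0)+\tfrac14\delta^\alpha J+\cI\big(f(u)-f(V)\big)_1(0),\qquad J=\int_{[0,1]\times\T}g(z)\sin(V_z/\delta)\,dz .
\end{equation}
Given $\phi_1,\dots,\phi_N$, let $\cG$ be generated by the variables $\xi(\phi_i)$ together with $V_1(0)$. These are $N+1$ linear functionals of $\xi$. It suffices to bound the distance in $L_2(\Omega)$ from $u_1(0)$ to the $\cG$-measurable variables.

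\emph{Step 1: the last term of \eqref{eq:expansion} is negligible.} Apply Lemma \ref{lem:stability} with $\alpha/2$ in place of $\alpha$, with $Z=u$, $Z'=V$, $K=1$, and some $\gamma\in(\frac14-\frac\alpha8,\frac14)$. In this case $w=\cI f(V)$, so $\|H_\gamma(w)\|_4\le C\delta^{3+\alpha}$ by Lemma \ref{lem:davie}(ii) and \eqref{eq:kolm}. Therefore
\begin{equation}\label{eq:negligible}
\big\|\cI\big(f(u)-f(V)\big)_1(0)\big\|_2\le C\delta^{3+3\alpha/2}.
\end{equation}

\emph{Step 2: the size of $J$.} For centred jointly Gaussian variables $X,X'$ one has
\begin{equation}\label{eq:sin}
2\,\E\big(\sin(X/\delta)\sin(X'/\delta)\big)=e^{-\|X-X'\|_2^2/(2\delta^2)}-e^{-\|X+X'\|_2^2/(2\delta^2)}.
\end{equation}
For $X=V_z$ and $X'=V_{z'}$ this is nonnegative, because $\E(V_zV_{z'})\ge0$. Suppose in addition that $z,z'\in[\frac14,\frac34]\times\T$ and $|z-z'|\le\delta^2$. Then the first exponential is bounded below by \eqref{eq:V}, and the second is at most $e^{-Q(1/4)/(2\delta^2)}$. The set of these pairs has measure at least $c\delta^6$, and $g(z)g(z')\ge c$ on it. Hence there is an absolute constant $c_1>0$ such that, for sufficiently small $\eta$,
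\begin{equation}\label{eq:J}
\|J\|_2\ge c_1\delta^3 .
\end{equation}

\emph{Step 3: the part of $J$ that is seen by $\cG$.} By Lemma \ref{lem:davie}(ii), the time intervals $[0,r_0]$ and $[1-r_0,1]$ together contribute to $J$ a variable of $L_2$-norm at most $C\delta^3r_0^{1/4}$. Fix $r_0\le1/4$ such that this is at most $c_1\delta^3/4$. Let $J_D$ be the remaining integral, over $D=[r_0,1-r_0]\times\T$, where $g$ is bounded.

We use the notation of Lemma \ref{lem:information}. Since $V_z-\hat V_z$ is centred Gaussian and independent of $\cG$,
\[
\E\big(\sin(V_z/\delta)\,|\,\cG\big)=e^{-v_z/(2\delta^2)}\sin(\hat V_z/\delta).
\]
Using \eqref{eq:sin} and $g\ge0$, and dropping the negative term, we get
\[
\|\E(J_D|\cG)\|_2^2\le C\int_{D^2}\exp\Big(-\frac{v_z+v_{z'}+\|\hat V_z-\hat V_{z'}\|_2^2}{2\delta^2}\Big)\,dz\,dz' .
\]
By orthogonality, $\|V_z-V_{z'}\|_2^2\le\|\hat V_z-\hat V_{z'}\|_2^2+2(v_z+v_{z'})$. The numerator in the exponent is thus at least
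\[
\tfrac12(v_z+v_{z'})+\tfrac14\|V_z-V_{z'}\|_2^2\ge\tfrac12(v_z+v_{z'})+c|z-z'|,
\]
by the first part of Lemma \ref{lem:information}. We have $\int_De^{-c|z-z'|/\delta^2}dz'\le C\delta^6$. The inequality $2ab\le a^2+b^2$ and the second part of Lemma \ref{lem:information} then give
\begin{align*}
\|\E(J_D|\cG)\|_2^2&\le C\delta^6\int_De^{-v_z/(2\delta^2)}\,dz\\
&=C\delta^6\int_0^\infty e^{-a}\,\mathrm{Leb}\{z\in D:v_z\le2\delta^2a\}\,da\le CN\delta^{12}=C\eta\delta^6 .
\end{align*}
For small $\eta$ we conclude that $\|\E(J|\cG)\|_2\le c_1\delta^3/2$. By \eqref{eq:J}, $\|J-\E(J|\cG)\|_2\ge c_1\delta^3/2$.

Combining this with \eqref{eq:expansion} and \eqref{eq:negligible}, and decreasing $\eta$ once more, we arrive at
\[
\|u_1(0)-\E(u_1(0)|\cG)\|_2\ge\tfrac18c_1\delta^{3+\alpha}-C\delta^{3+3\alpha/2}\ge\tfrac1{16}c_1(\eta/N)^{(3+\alpha)/6}.
\]
None of the constants depends on $\phi_1,\dots,\phi_N$, so the theorem is proved.
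\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:analytic}]
(i) For $d,\tau\in(0,1]$ we use the heat kernel bounds
\[
|P_d\varphi|_\infty\le Cd^{-\frac1{2q}}|\varphi|_q,\qquad
|(P_\tau-1)P_d\varphi|_\infty\le C\big(1\wedge\tfrac\tau d\big)d^{-\frac1{2q}}|\varphi|_q,\qquad
|\D_x^2P_d\varphi|_q\le Cd^{-1}|\varphi|_q .
\]
With $d_j=2^{-j}(t-s)$ we have
\[
\cI_{s,t}g=\sum_{j\ge1}P_{d_j}\cI_{t-2d_j,\,t-d_j}g ,
\]
so that $|\cI_{s,t}g|_\infty\le CS^P_{\beta,q}(g)(t-s)^{\beta'}$. The same decomposition of $\cI_{0,s}g$, now with $d_j=2^{-j}s$, gives
\[
|(P_{t-s}-1)\cI_{0,s}g|_\infty\le CS^P_{\beta,q}(g)\sum_{j\geq1}\Big(1\wedge\frac{t-s}{d_j}\Big)d_j^{\beta'}\le CS^P_{\beta,q}(g)(t-s)^{\beta'},
\]
because $0<\beta'<1$. The first claim follows from the identity $(\cI g)_t-(\cI g)_s=\cI_{s,t}g+(P_{t-s}-1)\cI_{0,s}g$. For the second claim, put $\varphi_r=\int_r^tg_{r'}\,dr'$ and integrate by parts:
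\[
\cI_{s,t}g=P_{t-s}\varphi_s-\frac12\int_s^t\D_x^2P_{t-r}\varphi_r\,dr .
\]
It remains to use $|\varphi_r|_q\le S_{\beta,q}(g)(t-r)^\beta$ and the third heat kernel bound.

(ii) Let $\Sigma_j=\sum_ie_{r_i}\int_{r_i}^{r_{i+1}}g_r\,dr$, where $(r_i)$ divides $[s,t]$ into $2^j$ equal parts. Then $\Sigma_j\to\int_s^tg_re_r\,dr$ uniformly on $\T$. Moreover $|\Sigma_0|_q\le S_{\beta,q}(g)(t-s)^\beta|e_s|_\infty$, and
\[
|\Sigma_{j+1}-\Sigma_j|_q\le2^jS_{\beta,q}(g)H_\gamma(e;[s,t])\big(2^{-j-1}(t-s)\big)^{\beta+\gamma}.
\]
These bounds are summable, since $\beta+\gamma>1$.

(iii) Let $\Gamma_j$ be the maximum of $|\cI_{r,r'}g|_q$ over the $2^j$ dyadic intervals $[r,r']$ of length $2^{-j}$. Since $p\ge q$, we have $\|\Gamma_j\|_p\le B2^{j/p-j\beta_0}$. Up to a null set, each interval $[s,t]$ is a disjoint union of dyadic intervals of length at most $t-s$, with at most two of each length. As $P$ is a contraction semigroup on $L_q(\T)$, this implies
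\[
S^P_{\beta,q}(g)\le2\sum_{j\ge0}2^{j\beta}\Gamma_j .
\]
The $L_p$-norm of the right-hand side is at most $2B\sum_j2^{-j(\beta_0-\beta)/2}$. For $S_{\beta,q}$ the argument is the same, with the identity in place of $P$.
\end{proof}

\end{document}
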